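\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-2}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\id}{\mathbf 1}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\dr}{^{\rm dr}}

\begin{document}
\title{Two-dimensional resonant soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed kinetic equation for dense, time-dependent gases of resonantly interacting line solitons of the Kadomtsev-Petviashvili (KPII) equation. The existing theories, stationary and non-stationary, exclude resonances. In the resonant gas the spectral parameter fills a two-dimensional region, the occupation function becomes a $2\times2$ tensor, and a conductivity equation in the spectral plane replaces the collision rate ansatz. We prove that (i) the kinetic equation has a unique global solution for smooth, uniformly elliptic data of any size, and (ii) each such solution is the large-scale limit of exact regular multi-soliton solutions, after a Galilean shift of the background. We also obtain exact formulae for the mean and variance of the wave field and for the refraction of a trial soliton. The known non-resonant equations reappear when the tensor degenerates.
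\end{abstract}

\maketitle

A soliton gas (SG) is a wave field made of so many solitons that only their collective behaviour is of interest. In one dimension its density of states (DOS) obeys a kinetic equation, found for dilute gases by Zakharov \cite{Zakharov} and for dense ones by El \cite{El}. This equation is closed by the \emph{collision rate ansatz} \cite{ElKam}: each soliton keeps its identity and accumulates two-body position shifts. The same structure underlies generalised hydrodynamics (GHD) \cite{GHD}, where an occupation function is carried along by a ``dressed'' velocity.

Two-dimensional SGs have been produced in shallow water \cite{Leduque}, for which the natural model is the Kadomtsev-Petviashvili (KPII) equation. Bonnemain \emph{et al.}\ \cite{Stationary} constructed the kinetic theory of stationary gases of KPII line solitons by reducing it to that of the Boussinesq equation. Biondini \emph{et al.}\ \cite{Moving} then extended the collision rate ansatz to moving gases and confirmed it numerically. Both works require every pair of solitons to be non-resonant. Resonance, however, occurs on an open set of soliton parameters, and produces the Y-junctions and webs that distinguish KPII from one-dimensional models \cite{Miles,BK,KW}. A kinetic description of webs and a rigorous derivation from exact solutions are both listed as open problems in \cite{Moving}. The obstacle is that resonant solitons merge and split, so there are no trajectories along which to add up shifts.

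In this paper we obtain a kinetic equation for resonant gases, solve it for all times, and prove that its solutions are limits of exact multi-soliton solutions. The starting point is that a soliton web is encoded by a weighted planar network \cite{Postnikov,KW,Abenda}. We show that a large network acts as a nonlinear conductor placed in the spectral half-plane. Its differential conductivity turns out to be transported without any collision term.

Several of the tools are borrowed. The passage from a tau function to an extremal problem with logarithmic interaction goes back to Lax and Levermore \cite{LL}. The conservation form of our equations is that of Krichever's finite-genus modulation equations \cite{Krichever}. Nonlinear Beltrami equations in the spectral plane were used in \cite{KMR} to generate solutions of the dispersionless KP hierarchy, where the field has no variance. Our networks are built from the dimer models of Kenyon, Okounkov and Sheffield \cite{KOS,KO}.

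\medskip
\textbf{KP equation, soliton webs and resonance.}
We use the frame of \cite{Stationary}, in which KPII is
\begin{equation}\label{KP}
(u_t-u_x+6uu_x+u_{xxx})_x+u_{yy}=0 .
\end{equation}
Set
\begin{equation}\label{theta}
\theta(k)=kx+\sqrt3\,k^2y+(k-4k^3)t .
\end{equation}
Take phase parameters $\kappa_1<\dots<\kappa_M$, constants $\theta_{m,0}$, and an $N\times M$ matrix of rank $N$ whose maximal minors $G_I$ are non-negative. These data define a regular multi-soliton solution $U=2(\ln\tau)_{xx}$, where \cite{BK,KW}
\begin{equation}\label{tau}
\tau=\sum_{|I|=N}G_I\prod_{\substack{m,m'\in I\\ m<m'}}(\kappa_{m'}-\kappa_m)\prod_{m\in I}e^{\theta(\kappa_m)+\theta_{m,0}} .
\end{equation}
A line soliton with phase parameters $k_-<k_+$ has amplitude parameter $a=(k_+-k_-)/2$ and slope $c=-\sqrt3(k_++k_-)$.

In a non-resonant solution each term of \eqref{tau} selects one phase from each of $N$ fixed pairs, and no two pairs interlace. We make no such assumption. We shall also use the Galilean symmetry of \eqref{KP}, which maps $U$ to the solution
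\begin{equation}\label{gal}
u(x,y,t)=U(x+6u_0t,y,t)-u_0 .
\end{equation}

\medskip
\textbf{Kinetic equation for a resonant SG.}
The spectral variable $k=\xi+i\eta$ ranges over the upper half-plane $\HH$. Throughout, $\nabla$ acts on $(\xi,\eta)$, and $(b_1,b_2)^\perp=(b_2,-b_1)$. The local state of the gas is an \emph{occupation tensor}. This is a smooth symmetric $2\times2$ matrix $n(k)$, equal to $\id$ outside a compact set $K\subset\HH$, such that
\begin{equation}\label{adm}
\Lambda^{-1}\id\le n\le\Lambda\id,\qquad \det n\ge1 .
\end{equation}
Both $K$ and $\Lambda$ are arbitrary but fixed.

The \emph{dressing} of a real polynomial $g(k)$ is the unique function $g\dr$ that is real on $\RR$, equals $g+O(1/k)$ at infinity, and satisfies
\begin{equation}\label{dress}
\nabla\re g\dr=\big(n\nabla\im g\dr\big)^\perp\quad\text{in }\HH .
\end{equation}
Thus $\im g\dr$ is the potential in a sheet of conductivity $n$. We write
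\begin{equation}
P=k\dr,\quad Q=(\sqrt3k^2)\dr,\quad W=(k-4k^3)\dr,
\end{equation}
and denote the imaginary parts by $p,q,w$. The Jacobian $J=q_\xi p_\eta-q_\eta p_\xi$ is always positive (see Appendix). The \emph{equation of state}
\begin{equation}\label{eos}
\nabla w+v^x\nabla p+v^y\nabla q=0
\end{equation}
therefore defines an effective velocity $(v^x,v^y)$ at each $k$. For $n=\id$ one finds $w=p+4p^3-q^2/p$, and \eqref{eos} gives the group velocity of the linear wave $e^{2i(px+qy+wt)}$.

The kinetic equation for $n(k;x,y,t)$ is
\begin{subequations}\label{kin}
\begin{gather}
n_t+v^xn_x+v^yn_y=0,\label{kina}\\
n_y\nabla p=n_x\nabla q .\label{kinb}
\end{gather}
\end{subequations}
Equation \eqref{kinb} constrains the gas at a fixed time, and is the counterpart of the stationary kinetic equation of \cite{Stationary}. The system \eqref{kin} is equivalent to the conservation laws
\begin{equation}\label{cons}
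P_y=Q_x,\qquad P_t=W_x,\qquad Q_t=W_y .
\end{equation}
It implies that the DOS $f=(\det n-1)J\ge0$ obeys
\begin{equation}\label{cont}
f_t+(v^xf)_x+(v^yf)_y=0 .
\end{equation}

Non-resonant gases correspond to singular tensors that are infinite along non-crossing arcs, one arc for each soliton. For these, \eqref{dress} and \eqref{cons} reduce to the equations of \cite{Stationary,Moving}, with the correct two-soliton shift (see Appendix).

\medskip
\textbf{Global solution.}
Let $\sigma(k,\zeta)$ be smooth on $\HH\times\RR^2$ and put $B=D_\zeta\sigma$. We call $\sigma$ a \emph{constitutive function} if its Hessian $D_\zeta^2\sigma$ satisfies \eqref{adm}, if $\sigma=|\zeta|^2/2$ for $k\notin K$, if $\sigma$ and $B$ vanish at $\zeta=0$, and if $|D_kB|\le C|\zeta|$.

\smallskip
\emph{Theorem 1.} (a) Let $\sigma$ be a constitutive function. For each $(x,y,t)$ there is a unique $S(k)$, real on $\RR$, with
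\begin{equation}\label{nonlin}
\nabla\re S=B(k,\nabla\im S)^\perp,\quad S=\theta+O(1/k).
\end{equation}
The tensor $n=D^2_\zeta\sigma(k,\nabla\im S)$ is a smooth solution of \eqref{kin} for all $(x,y,t)$, and $(P,Q,W)=(S_x,S_y,S_t)$.

(b) Let $n_0(k;x,y)$ be a smooth field of occupation tensors that satisfies \eqref{kinb} and has bounded first and second $k$-derivatives. Then \eqref{kin} has exactly one smooth solution with initial value $n_0$ whose characteristics $(\dot x,\dot y)=(v^x,v^y)$, $k\in K$, exist for all $t$. This solution is of the form (a).

\smallskip
We give two families of examples.

(i) \emph{Stratified initial data.} Let $e=(\nabla\im(ck+\sqrt3k^2))^\perp$ and $n_0=\id+m(k,x-cy)\,e\otimes e$. Here $m\ge0$ is any smooth function, supported in $k\in K$ and bounded together with its $k$-derivatives. The polynomial $ck+\sqrt3k^2$ is its own dressing, so \eqref{kinb} holds and part (b) applies.

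(ii) \emph{Stationary gases.} Let $e=(\nabla\im(k-4k^3))^\perp$, and take a constitutive function $\sigma=|\zeta|^2/2+\gamma(k,e\cdot\zeta)$, with $\gamma$ convex in its second argument. Then $S-(k-4k^3)t$ and $n=\id+m\,e\otimes e$ do not depend on $t$, and \eqref{kinb} gives
\begin{equation}
(m\,e\cdot\nabla p)_y=(m\,e\cdot\nabla q)_x .
\end{equation}
This is a stationary continuity equation like that of \cite{Stationary}, but its spectrum is two-dimensional.

\medskip
\textbf{Hydrodynamic limit.}
The next result ties \eqref{kin} to the KPII equation.

\smallskip
\emph{Theorem 2.} Let $n$ be any solution given by Theorem 1. There are a constant $u_0$, scales $L_j\to\infty$, and regular resonant multi-soliton solutions $U_j$, with phase parameters in a fixed bounded interval, that have the following property. Define $u_j$ from $U_j$ by \eqref{gal} and evaluate it at $(L_jx,L_jy,L_jt)$. Then, as distributions on $\RR^3$,
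\begin{subequations}\label{trace}
\begin{align}
u_j&\to\langle u\rangle=-\frac2\pi\int_\HH\nabla\eta\cdot(n-\id)\nabla p\,\dd^2k,\label{mean}\\
u_j^2&\to\langle u\rangle^2+\frac4{\sqrt3\,\pi}\int_\HH p\,f\,\dd^2k .\label{var}
\end{align}
\end{subequations}
The limits are unchanged if uniformly bounded random terms are added to the constants $\theta_{m,0}$.

\smallskip
Since $p>0$, the variance is positive unless $f$ vanishes for all $k$. The DOS thus measures wave action, which survives the merging and splitting of solitons.

The proof gives more than these two moments. The rescaled $\ln\tau$ converges along all flows of the KP hierarchy. The Hessian of the limit at $(x,y,t)$ determines $n(\,\cdot\,;x,y,t)$ up to a relabelling of $k$, and this relabelling preserves $P,Q,W$ and $f\,\dd^2k$. The whole kinetic state can therefore be read from the exact solutions.

\medskip
\textbf{Refraction.}
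Fix real numbers $k_-<k_+$ and $b$.

\smallskip
\emph{Theorem 3.} The solutions in Theorem 2 can be chosen so that adding one trial soliton gives regular tau functions $\tau_j'$ with
\begin{equation}\label{trial}
L_j^{-1}\ln(\tau_j'/\tau_j)\to\max\{S(k_+)+b,\,S(k_-)\} .
\end{equation}
The convergence is locally uniform in the coordinates of Theorem 2, up to a linear function of $y$ and $t$.

\smallskip
The trial soliton lies on the crease of the maximum in \eqref{trial}. Its effective slope is therefore
\begin{equation}\label{slope}
s=-\frac{Q(k_+)-Q(k_-)}{P(k_+)-P(k_-)} ,
\end{equation}
and the denominator is positive. Let $\chi(k)=\arg[(k-k_+)/(k-k_-)]$. Then \eqref{slope} is equivalent to
\begin{equation}\label{refr}
s=c+\frac1{2\pi a}\int_\HH\nabla\chi\cdot(n-\id)(\nabla q+s\nabla p)\,\dd^2k .
\end{equation}
This exact relation takes the place of the collision rate ansatz for a soliton crossing a web. The effective speed obeys the same equation with $c$ replaced by $4a^2+c^2-1$ and $q$ by $w$.

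\medskip
\textbf{Discussion.}
We have extended the kinetic theory of two-dimensional SGs to gases that are both time-dependent and resonant. The equation is closed and globally solvable, and it is derived from exact solutions with no smallness assumption on the density.

The scope of the proofs is as follows. Theorem 2 constructs soliton solutions for every admissible kinetic state. It does not assert that an arbitrary KPII wave field approaches such a state. The theorems concern smooth, uniformly elliptic tensors, so the singular non-resonant case is recovered only at the level of the equations. Correlations and the thermodynamics of the resonant gas are not treated here.

\appendix
\section*{Appendix}

\subsection{Dressing and conservation form}

Let $\mathcal D$ be the completion of $C_c^\infty(\HH)$ in the norm $\|\nabla\phi\|_{L^2}$. By the Lax-Milgram lemma, $\nabla\cdot(n\nabla h)=0$ has a unique solution $h\in\im g+\mathcal D$. It is smooth. By reflection in $\RR$, near infinity it equals $\im(g+\sum_{j\ge1}g_jk^{-j})$ with real $g_j$. Integrating \eqref{dress} then gives $g\dr$. The maximum principle gives $p>0$ in $\HH$, and Hopf's lemma shows that $P$ is strictly increasing on $\RR$.

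\emph{Positivity of $J$.} We use an index argument familiar from the theory of $\sigma$-harmonic maps \cite{AN}. Let $h=\alpha p+\beta q$ with $(\alpha,\beta)\ne0$. Extend $h$ oddly across $\RR$, and $n$ by mirror symmetry. By the Hartman-Wintner theorem \cite{HW}, the zeros of $\nabla h$ are isolated and have index at most $-1$. For this, $C^{1,1}$ coefficients suffice. On a large circle the winding number of $\nabla h$ is $-1$ if $\beta\neq0$ and $0$ otherwise. Hence there is at most one zero, and by symmetry it is real. So $J\ne0$ in $\HH$. Its sign follows from $J\sim2\sqrt3\,\eta$ as $k\to i\infty$.

\emph{Equivalence of \eqref{kin} and \eqref{cons}.} The function $Z=P_y-Q_x$ is real on $\RR$ and is $O(1/k)$. Differentiating \eqref{dress} gives
\begin{equation}
\nabla\re Z=(n\nabla\im Z+n_y\nabla p-n_x\nabla q)^\perp .
\end{equation}
By uniqueness of the dressing, $Z=0$ if and only if \eqref{kinb} holds. In the same way, the other two laws in \eqref{cons} are equivalent to
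\begin{equation}\label{ntp}
n_t\nabla p=n_x\nabla w,\qquad n_t\nabla q=n_y\nabla w .
\end{equation}
Assume \eqref{kinb}, and let $R$ be the left side of \eqref{kina}. Then \eqref{eos} gives $R\nabla p=n_t\nabla p-n_x\nabla w$ and $R\nabla q=n_t\nabla q-n_y\nabla w$. As $J\neq0$, \eqref{ntp} is equivalent to $R=0$.

\emph{Continuity equation.} By \eqref{cons} there is a function $H$ with $(H_x,H_y,H_t)=(p,q,w)$. The cross product of the $(x,y,t)$-gradients of $H_\eta$ and $H_\xi$ equals $J(v^x,v^y,1)$, and it is divergence-free. Since $\det n$ is constant along characteristics, \eqref{cont} follows.

\subsection{Solution of the kinetic equation}

\emph{Proof of Theorem 1(a).} We allow any real polynomial $g$ in place of $\theta$. Put $\tilde\sigma=\sigma-|\zeta|^2/2$ and $H=\im S=\im g+\phi$. Problem \eqref{nonlin} is equivalent to $\nabla\cdot B(k,\nabla H)=0$ with $\phi\in\mathcal D$. This is the Euler-Lagrange equation of
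\begin{equation}
\int_\HH\big[\tfrac12|\nabla\phi|^2+\tilde\sigma(k,\nabla\im g+\nabla\phi)\big]\dd^2k .
\end{equation}
The functional is uniformly convex. It therefore has a unique critical point, which is Lipschitz in the coefficients of $g$ and vanishes for $g=0$.

Difference quotients give $H\in W^{2,2}_{\rm loc}$. Each derivative $H_i$, $i=\xi,\eta$, solves $\nabla\cdot(n\nabla H_i+\partial_iB)=0$, where $\partial_i$ acts on the first argument of $B$. Here $|\partial_iB|\le C|\nabla H|$, which lies in $L^4_{\rm loc}$. The De Giorgi-Nash estimate \cite{GT} yields, on a compact neighbourhood $K'\subset\HH$ of $K$,
\begin{equation}\label{holder}
\|\nabla H\|_{C^\alpha(K')}\le C\|g\|
\end{equation}
for some $\alpha>0$. Schauder estimates then bound all derivatives, locally uniformly in $g$.

The difference of the solutions for $g$ and $g'$ is the dressing of $g'-g$ by the tensor
\begin{equation}
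\int_0^1D^2_\zeta\sigma\big(k,(1-r)\nabla H+r\nabla H'\big)\dd r .
\end{equation}
This tensor tends smoothly to $n$ as $g'\to g$. Hence $S$ is differentiable in $g$, and its derivative is the dressing by $n$. Iterating shows that $S$ is smooth in $g$. In particular $(S_x,S_y,S_t)=(P,Q,W)$, which gives \eqref{cons}.

\emph{Proof of Theorem 1(b).} Write $X=(x,y)$. By \eqref{kinb}, the integral $S_0=\int_0^X(P\dd x+Q\dd y)$ at $t=0$ is independent of the path. Schauder estimates bound $P$ and $Q$ in $C^2(K')$ uniformly in $X$. The tensors $n_0(\,\cdot\,;X)$ form a precompact set in $C^{1,\alpha}$, and $J>0$ for each element of its closure. Thus $J$ has a positive lower bound on $K'\times\RR^2$.

By Hadamard's global inverse theorem, the map $X\mapsto\zeta=\nabla\im S_0(k;X)$ is a diffeomorphism of $\RR^2$ for each $k\in K'$, and
\begin{equation}\label{bilip}
C^{-1}|X|\le|\zeta|\le C|X| .
\end{equation}
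Define $B(k,\zeta)$ by $B^\perp=\nabla\re S_0(k;X)$. Differentiating in $X$ and using \eqref{dress} gives $D_\zeta B=n_0$. This matrix is symmetric, so $B=D_\zeta\sigma$ for some $\sigma$ with $\sigma(k,0)=0$. Also $B(k,0)=0$, and $B=\zeta$ off $K$. Differentiating in $k$ gives $|D_kB|\le C|X|\le C'|\zeta|$. So $\sigma$ is a constitutive function and $S_0$ solves \eqref{nonlin} at $t=0$. Part (a) now provides a global solution with initial value $n_0$.

For any smooth solution, set $S=\int_0^{(x,y,t)}(P\dd x+Q\dd y+W\dd t)$. By \eqref{dress} and \eqref{eos}, along a characteristic
\begin{equation}\label{frozen}
\frac{\dd}{\dd t}\nabla S=\nabla W+v^x\nabla P+v^y\nabla Q=0 .
\end{equation}

For the solution just constructed, $\nabla H(X,t)-\nabla H(X,0)$ is $O(|t|)$ in $L^2(K')$. By \eqref{holder} it is $O(|X|+|t|)$ in $C^\alpha(K')$. Interpolation shows that it is $o(|X|)$ on $K$ as $|X|\to\infty$, uniformly for bounded $t$. By \eqref{bilip} and \eqref{frozen}, no characteristic escapes in finite time.

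Finally, take any solution with the same initial value and with characteristics defined for all $t$. Equation \eqref{frozen} carries the relation \eqref{nonlin} from $t=0$ to all times for $k\in K$. Off $K$ this relation is the Cauchy-Riemann system. By (a), $S$ is the function already found. It determines $P$ and $Q$, and hence $n$ through \eqref{dress}.

\subsection{Dimer models}

Consider a triangular lattice of mesh $\epsilon$, with unit edge directions $e_1,e_2,e_3$ summing to zero. A \emph{height function} on a simply connected lattice polygon is a function $h$ on the vertices with
\begin{equation}
h(z+\epsilon e_i)-h(z)\in\{-\tfrac13,\tfrac23\}.
\end{equation}
We fix the residues of $h$ modulo 1. The edges with increment $2/3$ are those crossed by the dimers of a matching of the dual honeycomb graph. The weight of $h$ is the product of positive weights attached to these edges.

Given $\lambda>0$, put
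\begin{equation}
L=\pi/(3\lambda\epsilon),\qquad \phi=-\pi h/L .
\end{equation}
The interpolated function $\phi$ has its gradient in the triangle $T_\lambda=\{\zeta:e_i\cdot\zeta\le\lambda,\ i=1,2,3\}$. Conversely, suppose $\nabla\phi\in T_\lambda$, and round $-L\phi/\pi$ down to the prescribed residues. The increments remain at least $-1/3$ and sum to zero around each triangle, so the result is a height function.

We use three known results.

(D1) \emph{Boundary measurement} \cite{Postnikov}. Take a bipartite graph in a disc, with positive weights and $M$ ordered boundary half-edges, that admits a matching. Assign to a matching the set $I$ of used half-edges at black vertices and unused half-edges at white vertices. The total weights $G_I$ are the maximal minors of a real matrix with $M$ columns.

(D2) \emph{Variational principle} \cite{CKP}. Doubly periodic weights have a continuous convex surface tension $\sigma_*$ on $T_\lambda$. Fix a triangular region, and let its rescaled boundary heights converge uniformly as $\epsilon\to0$. Then its partition function $\mathcal Z$ satisfies
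\begin{equation}
L^{-2}\ln\mathcal Z\to-\frac1\pi\min\int\sigma_*(\nabla\phi)\,\dd^2k ,
\end{equation}
where the minimum is over $\phi$ with $\nabla\phi\in T_\lambda$ and the limiting boundary values.

(D3) \emph{Periodic surface tensions} \cite{KOS,KO}. For $d\times d$ periodic weights, subdivide $T_\lambda$ into $d^2$ equal triangles. The Monge-Amp\`ere measure of $\sigma_*$ is Lebesgue measure plus non-negative atoms at the interior nodes. On each side of $T_\lambda$, $\sigma_*$ is convex and is affine between nodes. All such atoms and boundary values occur.

In the language of \cite{KO}, $\sigma_*$ is the Legendre transform of the Ronkin function of a Harnack curve. The atoms are the areas of the amoeba holes, and the boundary slopes are the positions of its tentacles. In lattice units the density of the measure is $\pi^2$. This value is invariant under linear changes of coordinates, and our normalisation of $\phi$ and $\sigma_*$ turns it into $1$.

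We need the following consequence of (D3): \emph{for each $k$, the restriction of $\sigma(k,\cdot)$ to $T_\lambda$ is a uniform limit of periodic surface tensions $\sigma_d$.} To construct $\sigma_d$, interpolate $\sigma$ at the boundary nodes, and move the mass $(\det D^2_\zeta\sigma-1)\dd^2\zeta$ to the nearest interior nodes. This is where $\det n\ge1$ is used. The Monge-Amp\`ere measures have bounded mass and converge weakly to that of $\sigma$.

Let $A_d$ be the largest convex function with the boundary values of $\sigma_d$. The comparison principle and Alexandrov's estimate \cite{Figalli} give
\begin{equation}
A_d-C\,{\rm dist}(\zeta,\partial T_\lambda)^{1/2}\le\sigma_d\le A_d .
\end{equation}
The $A_d$ converge uniformly, so $(\sigma_d)$ is precompact in the uniform norm. Every limit has the same boundary values and Monge-Amp\`ere measure as $\sigma$. By comparison, it equals $\sigma$.

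\subsection{Multi-soliton realisation}

\emph{The limiting functional.} Take a triangular lattice that has $\RR$ as a lattice line. Choose a Jordan lattice polygon $\Omega\subset\overline\HH$ with $K$ in its interior. We require that $\Omega$ meet $\RR$ in a single segment, its \emph{base}, which avoids $k_\pm$. Let $\Gamma$ be the rest of $\partial\Omega$, oriented from the left end of the base to the right end. Let $\kappa:\HH\setminus\Omega\to\HH$ be the conformal map with
\begin{equation}\label{kappa}
\kappa(k)=k+u_0/(2k)+O(k^{-2}).
\end{equation}
This defines $u_0$. The map is real and increasing along $\Gamma$.

For a real polynomial $\vartheta(\kappa)=\sum_jt_j\kappa^j$ and $\phi\in\mathcal D$, put
\begin{equation}\label{E}
\mathcal E(\phi)=\frac1\pi\int_\Gamma\phi\,\dd(\vartheta\circ\kappa)-\frac1\pi\int_\HH\sigma(k,\nabla\phi)\,\dd^2k .
\end{equation}
This functional is uniformly concave. Let $\phi_*$ be its maximiser and $F(\vartheta)$ its maximum.

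For a test function $\psi$, conformal invariance gives
\begin{equation}
\int_{\HH\setminus\Omega}\nabla\im(\vartheta\circ\kappa)\cdot\nabla\psi\,\dd^2k=-\int_\Gamma\psi\,\dd(\vartheta\circ\kappa).
\end{equation}
Define $H=\phi_*$ in $\Omega$ and $H=\phi_*+\im(\vartheta\circ\kappa)$ outside. The Euler-Lagrange equation of \eqref{E} then reads $\nabla\cdot B(k,\nabla H)=0$. Hence $H=\im S^\vartheta$, where $S^\vartheta$ solves \eqref{nonlin} with $\theta$ replaced by the polynomial part of $\vartheta\circ\kappa$. In particular, $\nabla\phi_*$ is bounded on $\Omega$, locally uniformly in $\vartheta$.

For $\phi$ Lipschitz on $\Omega$ and zero on the base, let $\mu_\phi$ be the image under $\kappa$ of the measure $-\dd\phi/\pi$ on $\Gamma$. It has zero total mass. Comparing imaginary parts on the boundary gives, outside $\Omega$,
\begin{align}
S^\vartheta&=\vartheta(\kappa)+\int\ln(\kappa-\kappa')\,\dd\mu_{\phi_*}(\kappa')\label{Slog}\\
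&=\vartheta(\kappa)-\sum_{j\ge1}\frac{\partial_{t_j}F}{j\kappa^j}\qquad(\kappa\to\infty).\label{Sexp}
\end{align}
The second line uses the envelope identity $\partial_{t_j}F=\int\kappa^j\dd\mu_{\phi_*}$.

\emph{The solutions.} Fix a compact set of polynomials $\vartheta$ of bounded degree, and fix $\delta>0$. Choose $\lambda$ so that $\nabla\phi_*\in T_\lambda$ on $\Omega$ for all these $\vartheta$. Cut $\Omega$ into small triangular cells. In each cell choose periodic weights whose surface tension is within $\delta$ of $\sigma(k,\cdot)$ on $T_\lambda$, for all $k$ in the cell. Give weight $1$ to edges on cell boundaries. Now refine the lattice to mesh $\epsilon$, fix the heights on the base to be the rounding of zero, and leave them free on $\Gamma$.

Let $z_1,\dots,z_M$ be the midpoints of the edges of $\Gamma$, and put $\kappa_m=\kappa(z_m)$. By (D1), the weights $G_I$ define a regular solution \eqref{tau}. The increment of $h$ along the $m$th edge is
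\begin{equation}
\nu_m=1_{\{m\in I\}}-\bar\nu_m ,
\end{equation}
where $\bar\nu_m$ is $1/3$ or $2/3$ according to the colour of the adjacent triangle.

These solutions are resonant. Indeed, start from the rounding of zero and take a dimer that crosses a straight part of $\Gamma$. Changing one height moves it to either neighbouring edge. This gives three terms of \eqref{tau}, any two of which differ by one exchange of phases. A non-resonant solution has no such triple.

Choose $\theta_{m,0}=-\sum_{m'\ne m}\bar\nu_{m'}\ln|\kappa_m-\kappa_{m'}|$. This cancels the terms linear in $\nu$ in the logarithm of the Vandermonde product. Replace $\theta$ by $L\vartheta$ in \eqref{tau}, and put $\mu_h=L^{-1}\sum_m\nu_m\delta_{\kappa_m}$. Up to the exponential of an affine function of $\vartheta$, which we drop,
\begin{gather}
\tau=\sum_h{\rm weight}(h)\,e^{L^2\Psi(\mu_h)},\label{gibbs}\\
\Psi(\mu)=\int\vartheta\,\dd\mu+\frac12\iint_{\kappa\ne\kappa'}\ln|\kappa-\kappa'|\,\dd\mu\,\dd\mu .
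\end{gather}

\emph{The limit $\epsilon\to0$.} The map $\kappa$ and its inverse are H\"older continuous on the boundary. Hence $\big|\ln|\kappa(z)-\kappa(z')|\big|\le C(1+\big|\ln|z-z'|\big|)$ on $\Gamma$. The masses $\nu_m/L$ are $O(\epsilon)$, so pairs near the diagonal contribute uniformly little to $\Psi$. It follows that $\Psi(\mu_h)\to\Psi(\mu_\phi)$ whenever $-\pi h/L\to\phi$ uniformly on $\Gamma$.

Extend $\phi$ harmonically outside $\Omega$, with zero values on $\RR$. The Fourier transform of $\ln|\kappa|$ is $-\pi/|\omega|$. By Plancherel's theorem and conformal invariance,
\begin{equation}
\pi\Psi(\mu_\phi)=\int_\Gamma\phi\,\dd(\vartheta\circ\kappa)-\frac12\int_{\HH\setminus\Omega}|\nabla\phi|^2\dd^2k .
\end{equation}

Let $\mathcal E_\delta$ be \eqref{E} with $\sigma$ replaced in each cell by the surface tension of that cell, and with the constraint $\nabla\phi\in T_\lambda$ on $\Omega$. We claim that
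\begin{equation}\label{LDP}
L^{-2}\ln\tau\to\max\mathcal E_\delta .
\end{equation}
Group the terms of \eqref{gibbs} by the heights on the cell boundaries. There are $e^{O(L)}$ groups. Each contributes $e^{L^2\Psi}$ times a product of cell partition functions. For the upper bound, take the largest group, extract a uniformly convergent subsequence of its boundary heights, and apply (D2) in each cell. For the lower bound, apply (D2) to the group obtained by rounding a maximiser of $\mathcal E_\delta$. This proves \eqref{LDP}.

The argument also applies along convergent sequences of $\vartheta$, so \eqref{LDP} is uniform on our compact set. The upper bound shows in addition that heights whose trace on $\Gamma$ stays at a fixed distance from the traces of the maximisers carry a fraction $e^{-c'L^2}$ of the sum at most, with $c'>0$.

\emph{The limit $\delta\to0$.} The function $\phi_*$ satisfies the constraint, and $|\mathcal E_\delta-\mathcal E|\le\delta|\Omega|/\pi$ wherever the constraint holds. Hence $\max\mathcal E_\delta=F+O(\delta)$. By uniform concavity, every maximiser of $\mathcal E_\delta$ is within $O(\sqrt\delta)$ of $\phi_*$ in $\mathcal D$.

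Now exhaust the polynomials by compact sets, let $\delta_j\to0$, and take each $\epsilon_j$ small enough. We obtain
\begin{equation}\label{conv}
L_j^{-2}\ln\tau_j(L_j\vartheta)\to F(\vartheta),
\end{equation}
locally uniformly in each degree. We may also arrange that $M_j=o(L_j^2)$. Bounded changes of the $\theta_{m,0}$ alter $\ln\tau_j$ by $O(M_j)$, so they do not affect \eqref{conv}.

\subsection{Mean and variance}

We now complete the proof of Theorem 2. Take $\vartheta=\theta$. The function $\ell=\ln\tau$ satisfies Hirota's equation
\begin{equation}
\ell_{xt}-\ell_{xx}+\ell_{yy}+6\ell_{xx}^2+\ell_{xxxx}=0 .
\end{equation}
After rescaling, the last term carries a factor $L_j^{-2}$. By \eqref{conv} it tends to zero as a distribution. Therefore $U_j\to2F_{xx}$ and $U_j^2\to4F_{xx}^2+V$, where
\begin{equation}
V=-\tfrac23(F_{xt}-F_{xx}+F_{yy})-4F_{xx}^2 .
\end{equation}
From now on we evaluate $F$ at $(x+6u_0t,y,t)$. Then $u_j\to\langle u\rangle=2F_{xx}-u_0$ and $u_j^2\to\langle u\rangle^2+V$.

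At this shifted point, \eqref{kappa} shows that the polynomial part of $\vartheta\circ\kappa$ is $\theta(k)+\sqrt3u_0y+{\rm const}\cdot t$. Thus $S^\vartheta=S+\sqrt3u_0y+{\rm const}\cdot t$. Differentiating \eqref{Sexp} gives
\begin{align*}
P&=\kappa-\frac{F_{xx}}\kappa-\frac{F_{xy}}{2\sqrt3\kappa^2}+\frac{F_{xt}-F_{xx}}{12\kappa^3}+O(\kappa^{-4}),\\
Q&=\sqrt3(\kappa^2-u_0)-\frac{F_{xy}}\kappa-\frac{F_{yy}}{2\sqrt3\kappa^2}+O(\kappa^{-3}).
\end{align*}
Consequently $P=k-\langle u\rangle/(2k)+O(k^{-2})$, and
\begin{equation}\label{QP}
Q/\sqrt3=P^2+\langle u\rangle+V/(4P^2)+O(P^{-3}).
\end{equation}

The function $\phi=\im(g\dr-g)$ solves $-\Delta\phi=\nabla\cdot[(n-\id)\nabla\im g\dr]$. Apply the Green function of $\HH$ and take the harmonic conjugate. For real $k_0$ this gives
\begin{multline}\label{green}
g\dr(k_0)=g(k_0)\\-\frac1\pi\int_\HH\nabla\arg(k-k_0)\cdot(n-\id)\nabla\im g\dr\,\dd^2k .
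\end{multline}
As $k_0\to+\infty$, $\arg(k-k_0)=\pi-\eta/k_0+O(k_0^{-2})$. Taking $g=k$ proves \eqref{mean}.

Next, \eqref{dress} and the symmetry of $n$ imply
\begin{equation}\label{twoform}
\dd Q\wedge\dd P=(\det n-1)\,\dd q\wedge\dd p=f\,\dd\xi\wedge\dd\eta .
\end{equation}
So $\dd\im(P^2\dd Q)=-2pf\,\dd\xi\wedge\dd\eta$. Integrate this identity over a large half-disc. The real axis contributes nothing. By \eqref{QP}, the contribution of the semicircle tends to $-\sqrt3\pi V/2$. This proves \eqref{var}.

\subsection{Refraction slopes}

To prove Theorem 3, add the phase parameters $\kappa_\pm=\kappa(k_\pm)$ and one matrix row supported on the two new columns. Both $\kappa_\pm$ lie outside the interval $\kappa(\Gamma)$. The new entries can therefore be chosen as $\pm1$ so that every minor is non-negative. Take
\begin{equation}
\theta_{\pm,0}=Lb_\pm-\sum_m\bar\nu_m\ln|\kappa_\pm-\kappa_m| ,
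\end{equation}
with $b_+=b$ and $b_-=0$. Then
\begin{equation*}
\frac{\tau'}\tau=\sum_\pm\mathbb E\exp L\Big[\vartheta(\kappa_\pm)+b_\pm+\int\ln|\kappa_\pm-\kappa|\,\dd\mu_h\Big],
\end{equation*}
where $\mathbb E$ is the average with the weights in \eqref{gibbs}.

The brackets are bounded as $\epsilon\to0$, while heights away from the maximisers have probability at most $e^{-c'L^2}$. Only neighbourhoods of the maximisers contribute. Integration by parts shows that $\int\ln|\kappa_\pm-\kappa|\,\dd\mu_\phi$ is a bounded linear functional of $\phi\in\mathcal D$. By \eqref{Slog}, the brackets at the maximisers equal $S^\vartheta(k_\pm)+b_\pm+O(\sqrt\delta)$. Including this estimate in the choice of $\epsilon_j$ proves \eqref{trial}.

Equation \eqref{refr} follows by inserting \eqref{green} at $k_0=k_\pm$ into \eqref{slope}.

\subsection{Recovering the occupation tensor}

Fix $\Omega$. Differentiating \eqref{Sexp} in $t_i$ shows that the Hessian of $F$ determines the dressing of every polynomial near infinity. Suppose that two occupation tensors give the same Hessian. Let $D\Subset\HH$ be an open disc containing $K$. By analytic continuation, their dressed polynomials have the same Cauchy data on $\partial D$.

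The traces of $\im(k^j)\dr$, $j\ge1$, span a dense subspace of $H^{1/2}(\partial D)$. To see this, let a distribution $\varrho\in H^{-1/2}(\partial D)$ annihilate them, and solve $-\nabla\cdot(n\nabla\psi)=\varrho$ in $\mathcal D$. Green's identity shows that every coefficient of $\psi$ at infinity is zero. Thus $\psi$ vanishes outside $D$. It then vanishes inside $D$ as well, and $\varrho=0$.

The two tensors therefore have the same Dirichlet-to-Neumann map. In the plane, this map determines a smooth anisotropic conductivity up to a diffeomorphism that fixes the boundary \cite{Calderon}. Such a diffeomorphism transports $P,Q,W$, and by \eqref{twoform} it transports $f\,\dd^2k$.

\subsection{Non-resonant gases}

This last computation concerns a singular tensor and is not used in the proofs. We work in the frame of $U$. Let $\Omega$ be a perfect conductor, except in finitely many bands. Each band is filled by non-crossing arcs with both ends on $\Gamma$. The conductivity is infinite along the arcs and finite across them. Label the arcs by $\alpha$, increasing from inner to outer arcs, and let $\kappa_\pm(\alpha)$ be the images of their ends.

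The potential $p$ is constant on each arc. With $\rho=-\pi^{-1}\dd p/\dd\alpha$, we have outside $\Omega$
\begin{equation}
P=\kappa+\int\rho(\alpha)\ln\frac{\kappa-\kappa_+(\alpha)}{\kappa-\kappa_-(\alpha)}\,\dd\alpha .
\end{equation}
The current through an arc is $\re[P(\kappa_+)-P(\kappa_-)]$. By Ohm's law it equals $r(\alpha)\rho(\alpha)$, where $r$ depends only on the tensor. The same holds for $Q$, whose density we write as $-s\rho$. Hence
\begin{align}
r\rho&=2a+\int\rho'\ln A\,\dd\alpha',\\
rs\rho&=2ac+\int s'\rho'\ln A\,\dd\alpha',
\end{align}
where primes denote values at $\alpha'$ and
\begin{equation}
A=\frac{(c-c')^2-12(a-a')^2}{(c-c')^2-12(a+a')^2}.
\end{equation}
Eliminating $r$ gives
\begin{equation}
s=c+\frac1{2a}\int\rho'\,(s'-s)\ln A\,\dd\alpha' ,
\end{equation}
while $P_y=Q_x$ gives $\rho_y+(s\rho)_x=0$. Repeating the computation with $W$ gives the time evolution. These are the equations of \cite{Moving}, whose restriction to $4a^2+c^2=1$ is the stationary theory of \cite{Stationary}.

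\begin{thebibliography}{99}
\bibitem{Zakharov} V. E. Zakharov, Sov. Phys. JETP \textbf{33}, 538 (1971).
\bibitem{El} G. A. El, Phys. Lett. A \textbf{311}, 374 (2003).
\bibitem{ElKam} G. A. El and A. M. Kamchatnov, Phys. Rev. Lett. \textbf{95}, 204101 (2005).
\bibitem{GHD} O. A. Castro-Alvaredo, B. Doyon, and T. Yoshimura, Phys. Rev. X \textbf{6}, 041065 (2016); B. Bertini, M. Collura, J. De Nardis, and M. Fagotti, Phys. Rev. Lett. \textbf{117}, 207201 (2016).
\bibitem{Leduque} T. Leduque, E. Barth\'elemy, H. Michallet, J. Sommeria, and N. Mordant, Exp. Fluids \textbf{65}, 84 (2024).
\bibitem{Stationary} T. Bonnemain, G. Biondini, B. Doyon, G. Roberti, and G. A. El, Phys. Rev. Research \textbf{7}, 013143 (2025), arXiv:2408.05548.
\bibitem{Moving} G. Biondini, T. Bonnemain, B. Doyon, G. El, and G. Roberti, arXiv:2606.30582.
\bibitem{Miles} J. W. Miles, J. Fluid Mech. \textbf{79}, 171 (1977).
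\bibitem{BK} G. Biondini and Y. Kodama, J. Phys. A \textbf{36}, 10519 (2003); G. Biondini and S. Chakravarty, J. Math. Phys. \textbf{47}, 033514 (2006).
\bibitem{KW} Y. Kodama and L. Williams, Invent. Math. \textbf{198}, 637 (2014).
\bibitem{Postnikov} A. Postnikov, arXiv:math/0609764; for the formulation with matchings, T. Lam, J. London Math. Soc. \textbf{92}, 633 (2015).
\bibitem{Abenda} S. Abenda and P. G. Grinevich, arXiv:1801.00208; S. Abenda, arXiv:2012.13797.
\bibitem{LL} P. D. Lax and C. D. Levermore, Comm. Pure Appl. Math. \textbf{36}, 253 (1983).
\bibitem{Krichever} I. M. Krichever, Funct. Anal. Appl. \textbf{22}, 200 (1988).
\bibitem{KMR} B. Konopelchenko, L. Mart\'inez Alonso, and O. Ragnisco, J. Phys. A \textbf{34}, 10209 (2001).
\bibitem{KOS} R. Kenyon, A. Okounkov, and S. Sheffield, Ann. of Math. \textbf{163}, 1019 (2006).
\bibitem{KO} R. Kenyon and A. Okounkov, Duke Math. J. \textbf{131}, 499 (2006).
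\bibitem{AN} G. Alessandrini and V. Nesi, Arch. Ration. Mech. Anal. \textbf{158}, 155 (2001).
\bibitem{HW} P. Hartman and A. Wintner, Amer. J. Math. \textbf{75}, 449 (1953).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Chaps. 6 and 8.
\bibitem{CKP} H. Cohn, R. Kenyon, and J. Propp, J. Amer. Math. Soc. \textbf{14}, 297 (2001); for periodic weights, S. Sheffield, Ast\'erisque \textbf{304} (2005), and N. Kuchumov, arXiv:1712.08396, Theorem 1.
\bibitem{Figalli} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications} (EMS, 2017), Chap. 2.
\bibitem{Calderon} J. Sylvester, Comm. Pure Appl. Math. \textbf{43}, 201 (1990); A. I. Nachman, Ann. of Math. \textbf{143}, 71 (1996).
\end{thebibliography}
\end{document}
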